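\documentclass[oneside,english]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Hom}{\underline{Hom}}
\newcommand{\Homb}{\underline{Hom}_{\boxtimes}}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title{On the exponential property for dendroidal sets with constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dendroidal sets $X$ for which $\Hom(X,K)$ is an inner Kan complex whenever $K$ is. No $X$ with a nullary operation has this property, while every other $X$ has it up to weak equivalence. We also construct an explicit modification of the tensor product which satisfies the pushout-product axiom for all normal monomorphisms. For this product, the exponential theorem of Moerdijk and Weiss holds for every normal $X$.
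\end{abstract}
\maketitle

\section{Introduction}

This paper is about the internal Hom of dendroidal sets. The main theorem of Moerdijk and Weiss \cite[Theorem 9.1]{MW} asserts that $\Hom(X,K)$ is an inner Kan complex whenever $X$ is normal and $K$ is inner Kan. We call this the exponential property. It is deduced there from the assertion that the pushout-product of an inner horn inclusion and a boundary inclusion is inner anodyne.

Cisinski and Moerdijk later found that, for trees with nullary vertices, pushout-products need not even be monomorphisms; see the erratum to \cite{CM1}, and \cite{CM3}. The pushout-product property has been established when one factor is simplicial, and when both factors are open, i.e., have no nullary operations \cite{CM3,HM,Ba,Pe}. It also holds in the separate category of closed dendroidal sets \cite{Mo}. For general $\infty$-operads, Hinich and Moerdijk \cite{HiM} construct a well-behaved tensor product on the underlying $\infty$-category. To our knowledge, the exponential property in $dSet$ has so far been available only for simplicial $X$, for open $X$ and open $K$, and for strict $K$.

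Our main result restores the theorem in full generality. We define a symmetric product $\boxtimes$ on $dSet$, with a natural map $X\boxtimes Y\to X\otimes Y$ which is invertible if both factors are open or one is simplicial. We prove that the $\boxtimes$-pushout-product of any two normal monomorphisms is a normal monomorphism, and is inner anodyne if one of them is. Moreover, $\boxtimes$ is a left Quillen bifunctor, and $\Homb(X,K)$ is inner Kan for all inner Kan $K$ if and only if $X$ is normal (Theorem \ref{main} below). The construction records, for each operation in the tensor product of two trees, a minimal pair of faces from which it comes.

We then find the exact range of the theorem for the original product. Write $\bar X=C_0\otimes X$, where $C_0$ is the nullary corolla. We show that $\Hom(X,K)$ is inner Kan for all inner Kan $K$ if and only if $X$ is open, $\bar X$ is normal, and $C_0\boxtimes X\to\bar X$ is a weak equivalence (Theorem \ref{exact}). Thus \cite[Theorem 9.1]{MW} is false as stated for every $X$ with a nullary operation, and for some open $X$ as well. On the other hand, it holds with arbitrary $K$ for all open trees, and for a suitable model of every open dendroidal set (Section 8).

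We do not obtain a monoidal model category. The product $\otimes$ already fails to be associative on open dendroidal sets \cite[Section 6.3]{HHM}, and $\boxtimes$ inherits this defect.

\section{The category of dendroidal sets}

We follow the notation of \cite{MW}, but write $T$ for $\Omega[T]$, and regard simplicial sets as dendroidal sets. The set $E(T)$ of edges is ordered with the root as least element, and ``above'' means $\ge$. Accordingly, we number the edges of $\Delta^n$ from the root. The set of leaves is $L(T)$. A \emph{stump} is a nullary vertex. A tree is \emph{open} if it has no stumps, and \emph{closed} if it has no leaves. We write $T^\circ$ and $\bar T$ for the open and the closed tree with the same poset of edges as $T$. A dendroidal set is open if all its dendrices have open shape. A \emph{face} of $T$ is a representable subobject, possibly $T$ itself. Finally, $J$ is the nerve of the free isomorphism.

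We use the following known results.

\begin{itemize}
\item[(A)] A monomorphism is normal if automorphisms of trees act freely on the dendrices outside its image. Normal monomorphisms are generated by the maps $\partial T\to T$ under pushouts and transfinite compositions. Anything mapping to a normal object is normal \cite[Section 1]{CM1}.
\item[(B)] There is a model structure on $dSet$ whose cofibrations are the normal monomorphisms and whose fibrant objects are the inner Kan complexes. The fibrations between fibrant objects are the inner fibrations inducing an isofibration on $\tau_d$; equivalently, the maps with the right lifting property for inner horns and for $\eta\to J$. Inner anodyne maps are trivial cofibrations, and $\tau_d$ sends weak equivalences to equivalences of operads \cite[Theorem 2.4, Corollary 2.5]{CM1}.
\item[(C)] The functor $\otimes:sSet\times dSet\to dSet$ is a left Quillen bifunctor, for the Joyal model structure on $sSet$ (erratum to \cite{CM1}, and \cite{CM3}).
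\item[(D)] The $\infty$-category $\mathcal D$ underlying $dSet$ is that of complete Segal presheaves of spaces on $\Omega$. A normal dendroidal set corresponds to the localization of the discrete presheaf it defines, so it is the homotopy colimit of the trees mapping to it \cite{CM2}.
\item[(E)] Nerves of operads are inner Kan. If $\Xi$ is a non-empty set of inner edges of $T$, let $\Lambda^\Xi[T]$ be the union of the elementary faces other than those contracting an element of $\Xi$. Then $\Lambda^\Xi[T]\to T$ is inner anodyne \cite[Proposition 5.3, Lemma 5.1]{MW}.
\end{itemize}

We also recall that in any model category, a cofibration is trivial as soon as it has the left lifting property for fibrations between fibrant objects \cite[Section 7]{JT}.

\begin{lem}\label{formal}
Let $F,F':dSet\to dSet$ preserve colimits and normal monomorphisms.

(i) If $F$ sends inner horn inclusions and $\eta\to J$ to weak equivalences, it is left Quillen.

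(ii) If a natural map $F\to F'$ is a weak equivalence on trees, it is so on all normal objects. The same holds for functors defined on $sSet$.
\end{lem}
\begin{proof}
In (i), the right adjoint preserves fibrant objects and fibrations between them by (B), so the criterion just recalled applies. Part (ii) follows by skeletal induction and the gluing lemma.
\end{proof}

\section{The tensor product of two trees}

Fix trees $S$ and $T$. The \emph{colours} of $S\otimes T=N_d(\Omega(S)\otimes_{BV}\Omega(T))$ form the product poset $E(S)\times E(T)$. Two colours are \emph{disjoint} if they have no common upper bound, that is, if they are incomparable in at least one coordinate. A \emph{leaf pair} is an element of $L(S)\times L(T)$. The next lemma is an explicit form of the description by broad posets in \cite[Section 7.1]{Pe}.

\begin{lem}\label{ops}
The operad $\Omega(S)\otimes_{BV}\Omega(T)$ has at most one operation with given inputs $c_1,\dots,c_n$ and output $c$. It has one if and only if the $c_i$ are pairwise disjoint and lie above $c$, and every leaf pair above $c$ lies above some $c_i$.
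\end{lem}
\begin{proof}
Call a signature with these properties admissible. The generators have admissible signatures, and admissibility is stable under composition. For existence and uniqueness we use downward induction on $c=(s,t)$.

Say that an admissible signature \emph{splits along $S$} if $s$ is not a leaf and no input has first coordinate $s$. Let $v$ be the vertex above $s$, with inputs $s_i$. Then the signature breaks up into admissible ones with outputs $(s_i,t)$, and by induction it is realized by a unique operation of the form $(v\otimes t)(p_1,\dots,p_k)$. We define splitting along $T$ similarly, using the vertex $w$ above $t$, with inputs $t_j$.

If a signature splits in neither way, then $c$ is one of its inputs. Indeed, this follows from the covering condition if $s$ and $t$ are leaves, and it is clear if just one of them is. If neither is, there are inputs $(s,t')$ and $(s',t)$, which are not disjoint and hence coincide. Such a signature is therefore that of the identity. This proves existence.

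Every operation is an identity, or has a generator $v\otimes t$ or $s\otimes w$ at its root, in which case its signature splits accordingly. So it remains to compare the two operations obtained when a signature splits in both ways. By induction, both are composed from the same operations with outputs $(s_i,t_j)$. They agree by the interchange law.
\end{proof}

Thus a dendrex of $S\otimes T$ sends incomparable edges to disjoint colours. If it sends two comparable edges to the same colour, the vertices between them are unary and go to identities. It follows that $S\otimes T$ is normal, and that its non-degenerate dendrices are monomorphisms. We call their images \emph{cells}.

By the lemma, a cell amounts to a set $Z$ of colours with a subset $L(Z)$ of leaves, such that:
\begin{itemize}
\item $Z$ has a least element, its root, and any two elements of $Z$ are comparable or disjoint;
\item the elements of $L(Z)$ are maximal in $Z$, and each leaf pair above the root lies above one of them.
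\end{itemize}
To see that these conditions suffice, let $c\in Z-L(Z)$. A leaf pair above $c$ lies above some leaf. This leaf is not disjoint from $c$, so it lies above an immediate successor of $c$ in $Z$. Hence these successors are the inputs of an operation with output $c$.

For $T=\eta$ this describes the faces of $S$. For faces $F\subseteq S$ and $G\subseteq T$ we have $F\otimes G\subseteq S\otimes T$, and the following criterion holds.
\begin{equation}\label{M}
\parbox{0.85\textwidth}{A dendrex $z$ lies in $F\otimes G$ if and only if its colours lie in $E(F)\times E(G)$, and each element of $L(F)\times L(G)$ above its root colour lies above one of its leaf colours.}
\end{equation}

If one of the trees is closed, there are no leaf pairs. So $C_0\otimes T=\bar T$ and $\bar S\otimes T=S\otimes\bar T$, naturally in $S$ and $T$. Putting $\bar X=C_0\otimes X$ and taking colimits, we find
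\begin{equation}\label{closure}
\bar Y\otimes X\cong Y\otimes\bar X
\end{equation}
for all dendroidal sets $X$ and $Y$.

\begin{lem}\label{open}
Let $T$ be open, and let $z$ be a dendrex of $S\otimes T$.

(i) There is a least face $F_z\subseteq S$ with $z\in F_z\otimes T$. It depends only on the root colour, the leaf colours, and the set of first coordinates of the colours of $z$.

(ii) If $\beta:T\to T'$ is a map of open trees, then $F_{(1\otimes\beta)z}=F_z$.
\end{lem}
\begin{proof}
(i) Let $(s_0,t_0)$ be the root colour and $A$ the set of first coordinates. Call $a\in A$ covered if $(a,\mu)$ lies above a leaf colour of $z$ for every leaf $\mu\ge t_0$. We let $F_z$ have edges $A$, and as leaves the covered maximal elements of $A$.

Suppose $z\in F\otimes T$. Let $\lambda\ge s_0$ be a leaf of $F$, and let $a$ be the largest element of $A$ below $\lambda$. By \eqref{M}, $a$ is covered. It is also maximal in $A$. For if $(s,t)$ were a colour of $z$ with $s>a$, we could choose a leaf $\mu\ge t$. A leaf colour below $(a,\mu)$ would not be disjoint from $(s,t)$, so it would lie strictly below $(s,t)$, which is impossible.

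Thus $\lambda$ lies above a leaf of $F_z$. For $F=S$ this shows that $F_z$ is a face, and in general that $F_z\subseteq F$. Finally, $z\in F_z\otimes T$ by \eqref{M}.

(ii) We must show that $(1\otimes\beta)z\in F\otimes T'$ implies $z\in F\otimes T$. Let $(\lambda,\mu)\in L(F)\times L(T)$ lie above the root colour, and choose a leaf $\mu'\ge\beta\mu$ of $T'$. There is a leaf colour $(s,t)$ of $z$ with $s\le\lambda$ and $\beta t\le\mu'$. Maps of trees preserve incomparability, so $t$ is comparable with $\mu$. Hence $t\le\mu$, as required by \eqref{M}.
\end{proof}

\section{Supports}

\begin{defn}
Let $\varphi:C_n\to S\otimes T$ be an operation. A \emph{support} of $\varphi$ is a minimal pair of faces $(F,G)$ with $\varphi\in F\otimes G$.
\end{defn}

Every operation has a support. By \eqref{M} and minimality, the roots of $F$ and $G$ are the coordinates of the output of $\varphi$. An identity has just one support. The nullary operation of $C_0\otimes C_0$ has two, namely $(C_0,\eta)$ and $(\eta,C_0)$.

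\begin{lem}\label{supp}
(i) Let $\alpha:S\to S'$ and $\beta:T\to T'$ be maps of trees. If $(F,G)$ is a support of $\varphi$, then the pair of images $(\alpha F,\beta G)$ is a support of $(\alpha\otimes\beta)\varphi$.

(ii) If $S$ and $T$ are open, or one of them is linear, supports are unique.
\end{lem}
\begin{proof}
(i) Up to isomorphism, $F\to\alpha F$ and $G\to\beta G$ are composites of degeneracies. Suppose that $(\alpha\otimes\beta)\varphi\in F'\otimes G'$, with $F'\subseteq\alpha F$ and $G'\subseteq\beta G$. Let $F_1$ be the face of $F$ whose edges are those mapping into $F'$, and whose leaves are the top elements of the fibres over $L(F')$. Define $G_1$ similarly.

For a leaf $\lambda$ of $F_1$ and an edge $s$ of $F$, the inequality $\alpha s\le\alpha\lambda$ implies $s\le\lambda$, and likewise for $G_1$. So \eqref{M} gives $\varphi\in F_1\otimes G_1$. By minimality $(F_1,G_1)=(F,G)$, whence $(F',G')=(\alpha F,\beta G)$.

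(ii) Let $T$ be open. If $G\subseteq T$ contains the second coordinates of $\varphi$, then $\varphi\in\bar S\otimes G$. By Lemma \ref{open}(ii), applied to $\bar S$ and to $G\to T$, we then have $\varphi\in F\otimes G$ if and only if $F_\varphi\subseteq F$. So the pairs containing $\varphi$ are cut out by one condition on $F$ and one on $G$, and there is a least $F$. There is a least $G$ if $T$ is linear, since every non-empty set of edges is then a face. There is also one if $S$ is open, by symmetry.
\end{proof}

\begin{defn}
A dendrex of $S\boxtimes T$ of shape $R$ is a pair $(z,\ell)$. Here $z:R\to S\otimes T$ is a dendrex, and $\ell$ assigns a support of $zp$ to each map $p:C_n\to R$ $(n\ge0)$, with $\ell(p\sigma)=\ell(p)$ for $\sigma\in\Sigma_n$. The restriction along $\gamma:R'\to R$ is $(z\gamma,\ p\mapsto\ell(\gamma p))$.
\end{defn}

By Lemma \ref{supp}(i), $S\boxtimes T$ is a functor of $S$ and $T$. We extend it to $dSet\times dSet$ by colimits in each variable, and write $\Homb(X,-)$ for the right adjoint of $-\boxtimes X$. The product is symmetric. Forgetting $\ell$ gives a natural map
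\[ \pi:X\boxtimes Y\to X\otimes Y. \]
By Lemma \ref{supp}(ii), $\pi$ is invertible if $X$ and $Y$ are open or one of them is simplicial. In particular, $\eta$ is a unit.

\begin{lem}\label{triv}
The map $\pi:S\boxtimes T\to S\otimes T$ is a trivial fibration, bijective on colours. Hence $S\boxtimes T$ is a normal inner Kan complex.
\end{lem}
\begin{proof}
Lifting a map $z:B\to S\otimes T$ amounts to choosing a support of $zb$ for each $\Sigma_n$-orbit of corollas $b:C_n\to B$. Such a choice extends from any subobject of $B$ to $B$. It is unique for $B=\eta$.
\end{proof}

For faces $F$ and $G$, the map $F\boxtimes G\to S\boxtimes T$ is a monomorphism. Its image consists of the $(z,\ell)$ with $\ell(p)\subseteq(F,G)$ for all $p$. The purpose of the labels is to make the following true.

\begin{lem}\label{carrier}
For each dendrex $(z,\ell)$ of $S\boxtimes T$, there is a least pair $(F,G)$ with $(z,\ell)\in F\boxtimes G$.
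\end{lem}
\begin{proof}
Write $\ell(p)=(F_p,G_p)$. By symmetry, it suffices to find a least face containing all the $F_p$. Let $r_p$ be the root of $F_p$. The set $A=\bigcup_pE(F_p)$ has a least element $s_0$, the first coordinate of the root colour of $z$. We let $F$ have edges $A$. Its leaves are the maximal elements $a$ of $A$ which lie above a leaf of $F_p$ for every $p$ with $r_p\le a$.

Let $F'$ be a face containing all the $F_p$. Let $\lambda\ge s_0$ be a leaf of $F'$, and let $a$ be the largest element of $A$ below $\lambda$. We claim that $a$ is a leaf of $F$. If $r_p\le a$, then $\lambda$ lies above a leaf of $F_p$, and hence so does $a$. In particular, such an $F_p$ has no edge $>a$.

It remains to see that $a$ is maximal in $A$. If not, some $F_p$ has an edge $>a$, and necessarily $r_p>a$. Walk down the shape of $z$ from the output of $p$ to the root. The first coordinates met are all comparable with $a$, and the last is $s_0\le a$. So we pass a vertex $q$ whose output has first coordinate $\le a$, and one of whose inputs has first coordinate $>a$. Then $r_q\le a$ and $F_q$ has an edge $>a$, a contradiction.

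For $F'=S$, the claim shows that $F$ is a face. In general it shows that $F\subseteq F'$. Each $F_p$ is contained in $F$ by construction.
\end{proof}

\begin{prop}\label{mono}
The $\boxtimes$-pushout-product of two normal monomorphisms is a normal monomorphism.
\end{prop}
\begin{proof}
A subobject of a tree is the colimit of the poset of faces it contains. So for $U\subseteq S$ and $V\subseteq T$, the object $U\boxtimes V$ is the colimit of the $F\boxtimes G$ with $F\subseteq U$ and $G\subseteq V$. The fibre of $U\boxtimes V\to S\boxtimes T$ over a dendrex is the set of components of the poset of such pairs containing it. By Lemma \ref{carrier}, this poset is empty or has a least element.

Thus $U\boxtimes V$ is a subobject, consisting of the dendrices whose least pair lies in $(U,V)$. In particular, $(\partial S\boxtimes T)\cap(S\boxtimes\partial T)=\partial S\boxtimes\partial T$. So the pushout-product of two boundary inclusions is a monomorphism. Its target is normal, and we conclude by (A).
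\end{proof}

\begin{rem}
No smaller number of operations would do. Suppose $\boxtimes'$ preserves colimits in each variable and satisfies Proposition \ref{mono}. Suppose also that there is a natural map $S\boxtimes'T\to S\otimes T$, surjective on corollas. Then $S\boxtimes'T$ is the disjoint union, over all pairs of faces, of the dendrices of $F\boxtimes'G$ not coming from a smaller pair. So an operation has at least one preimage for each of its supports. For $\boxtimes$ it has exactly one.
\end{rem}

\section{Grafting}

Let $e$ be an inner edge of $S$. Cutting at $e$ gives a lower tree $S_1$, with $e$ as a leaf, and an upper tree $S_2$, with $e$ as its root. Put
\[ Y(T)=(S_1\otimes T)\cup(S_2\otimes T)\subseteq S\otimes T. \]
By \eqref{M}, the two parts intersect in $\eta_e\otimes T$. In this section we prove the following.

\begin{prop}\label{graft}
For all $S$, $e$ and $T$, the inclusion $Y(T)\to S\otimes T$ is inner anodyne.
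\end{prop}

Compatibility with grafting up to weak equivalence is treated in the appendix of \cite{HiM}. We give a direct argument, because we need a variant of it in Section 7. It is a form of the method of characteristic edges of \cite[Lemma 9.7]{MW}; see also \cite{Ba,BP,Pe}. For a cell $Z$, let $Z^\flat=\{(s,t)\in Z: s\ne e\}$.

\begin{lem}\label{match}
Let $A\subseteq A'\subseteq S\otimes T$, and let $\mathcal C$ be the set of cells in $A'$ but not in $A$. Suppose that to each $Z\in\mathcal C$ we have assigned a non-empty set $\Xi(Z)$ of colours with first coordinate $e$, depending only on the root, the leaves and $Z^\flat$. Suppose further that:
\begin{itemize}
\item[(i)] $Z\cup\Xi(Z)$ is a cell with the same root and leaves as $Z$, in which the elements of $\Xi(Z)$ are inner edges;
\item[(ii)] $Z\cup\Xi(Z)$ and its inner face $Z-\Xi(Z)$ belong to $\mathcal C$.
\end{itemize}
Then $A\to A'$ is a finite composite of pushouts of the maps $\Lambda^{\Xi(W)}[W]\to W$, for $W\in\mathcal C$ with $\Xi(W)\subseteq W$. In particular, it is inner anodyne.
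\end{lem}
\begin{proof}
The intervals of cells between $Z-\Xi(Z)$ and $Z\cup\Xi(Z)$ partition $\mathcal C$. Let $\omega(Z)$ be the number of colours which lie above the root of $Z$ but not above any leaf. Order the triples
\[ \kappa(Z)=\bigl(\omega(Z),\ |Z^\flat|,\ |Z-\Xi(Z)|\bigr) \]
lexicographically. The function $\kappa$ is constant on each interval.

Let $W$ be the top of an interval, and let $W'\in\mathcal C$ be an elementary face of $W$ which does not contract an element of $\Xi(W)$. We claim that $\kappa(W')<\kappa(W)$. If $W'$ is an outer face, the colours counted by $\omega(W')$ are among those counted by $\omega(W)$, and the output of the deleted vertex is lost. If $W'$ contracts an element of $W^\flat$, the first entry is unchanged and the second drops. Otherwise the first two entries and the set $\Xi$ are unchanged, and the third entry drops.

We now adjoin the intervals to $A$ in order of increasing $\kappa$. When we reach $W$, the horn $\Lambda^{\Xi(W)}[W]$ is already present, by the claim. The remaining faces of $W$ are the members of its interval, and these are not yet present. So $W$ is attached by a pushout along the horn, and (E) applies.
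\end{proof}

By \eqref{M}, a cell $Z$ with root $(s_0,t_0)$ lies outside $Y(T)$ if and only if $s_0<e$ and at least one of the following holds.
\begin{itemize}
\item[($\alpha$)] $Z$ has an edge $(s,t)$ with $s>e$.
\item[($\beta$)] There is a leaf $\mu\ge t_0$ of $T$ such that $(e,\mu)$ lies above no leaf of $Z$.
\end{itemize}
For such a cell, let $C$ be one of the following two sets:
\begin{itemize}
\item[(I)] the set of all edges of $T$ above $t_0$;
\item[(II)] the set of second coordinates of elements of $Z^\flat$.
\end{itemize}
Define
\begin{align*}
Q&=\{t\in C:\ \text{there is no }(s,t')\in Z\text{ with }s<e\text{ and }t'>t\},\\
\Xi(Z)&=\{(e,t):\ t\text{ is minimal in }Q,\text{ and }(e,t)\text{ lies above no leaf of }Z\}.
\end{align*}
This depends only on the root, the leaves and $Z^\flat$.

\begin{lem}\label{xi}
In both cases $\Xi(Z)$ satisfies condition (i) of Lemma \ref{match}, and the cells $Z\cup\Xi(Z)$ and $Z-\Xi(Z)$ lie outside $Y(T)$. The set $\Xi(Z)$ is non-empty in case (I). It is non-empty in case (II) if $S$ has a leaf $\lambda$ which is incomparable with $e$ and lies above the edge $d$ immediately below $e$.
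\end{lem}
\begin{proof}
We first observe that if $(s,t)\in Z$ and $s>d$ with $s\ne e$, then $t\in Q$. Indeed, $t\in C$, and an edge $(s',t')$ with $s'<e$ and $t'>t$ would be neither comparable with $(s,t)$ nor disjoint from it.

Let $(e,t)\in\Xi(Z)$, and let $(s',t')\in Z$ not be disjoint from it. If $s'<e$, then $t'\le t$, because $t\in Q$. If $s'>e$, then $t'\in Q$ by the observation, so $t'\ge t$ by minimality. If $s'=e$, the two colours are clearly comparable. So they are comparable in all cases.

The elements of $\Xi(Z)$ are pairwise disjoint, lie strictly above the root, and lie above no leaf. This proves condition (i). Conditions ($\alpha$) and ($\beta$) are not affected by inner edges with first coordinate $e$, so both cells lie outside $Y(T)$.

For non-emptiness, it suffices to find $t\in Q$ such that $(e,t)$ lies above no leaf, since any smaller element of $Q$ has the same property. Under ($\alpha$), the given $t$ will do. Under ($\beta$), in case (I), we take $t=\mu$. Under ($\beta$), in case (II), the leaf pair $(\lambda,\mu)$ lies above a leaf $(s,t)$ of $Z$. By the choice of $\mu$ we cannot have $s\le e$. As $s$ is comparable with $d$, this gives $s>d$. So $t\in Q$ by the observation, and $(e,t)\le(e,\mu)$ lies above no leaf.
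\end{proof}

\begin{proof}[Proof of Proposition \ref{graft}]
Apply Lemma \ref{match} with the sets $\Xi(Z)$ of case (I).
\end{proof}

\section{The exponential property}

We can now state and prove the main result.

\begin{thm}\label{main}
(i) The $\boxtimes$-pushout-product of two normal monomorphisms is a normal monomorphism. It is inner anodyne if one of the two maps is, and a trivial cofibration if one of the two maps is. In particular, $\boxtimes$ is a left Quillen bifunctor.

(ii) If $A\to B$ is a normal monomorphism and $K\to L$ is an inner fibration, then
\[ \Homb(B,K)\to\Homb(A,K)\times_{\Homb(A,L)}\Homb(B,L) \]
is an inner fibration.

(iii) $\Homb(X,K)$ is inner Kan for every inner Kan complex $K$ if and only if $X$ is normal.

(iv) If $K$ is a strict inner Kan complex, then $\Homb(X,K)=\Hom(X,K)$ is strict for every $X$.
\end{thm}

The essential case is the following.

\begin{prop}\label{horn}
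For all trees $S$ and $T$ and each inner edge $e$ of $S$, the map
\[ (\Lambda^e[S]\boxtimes T)\amalg_{\Lambda^e[S]\boxtimes\partial T}(S\boxtimes\partial T)\longrightarrow S\boxtimes T \]
is inner anodyne.
\end{prop}
\begin{proof}
We first show that $\Lambda^e[S]\boxtimes T\to S\boxtimes T$ is a weak equivalence, by induction on the number of vertices of $S$. Let $U=S_1\cup S_2\subseteq\Lambda^e[S]$. By Lemma \ref{triv} and the gluing lemma, the map
\[ U\boxtimes T=(S_1\boxtimes T)\amalg_T(S_2\boxtimes T)\to Y(T) \]
is a weak equivalence. By Proposition \ref{graft}, so is $U\boxtimes T\to S\boxtimes T$.

Next apply Lemma \ref{match} to $U\subseteq\Lambda^e[S]\subseteq S\otimes\eta$. By Lemma \ref{xi} we may take $\Xi(Z)=\{e\}$ throughout; the two cells $S/e$ and $S$ missing from the horn form one interval. Thus $U\to\Lambda^e[S]$ is a composite of pushouts of inner horn inclusions of proper faces of $S$. By induction and Proposition \ref{mono}, $U\boxtimes T\to\Lambda^e[S]\boxtimes T$ is a trivial cofibration. The assertion follows by two-out-of-three.

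By Lemma \ref{formal}(ii), $\Lambda^e[S]\boxtimes\partial T\to S\boxtimes\partial T$ is a trivial cofibration as well. So the map $i$ in the statement is a trivial cofibration. It is bijective on colours, and its target is inner Kan.

We finish with an argument used for simplicial sets by Stevenson \cite{St}. Factor $i=pj$, with $j$ inner anodyne and $p$ an inner fibration. Then $p$ is a weak equivalence between inner Kan complexes, bijective on colours. So $\tau_d(p)$ is an isomorphism, and $p$ is a trivial fibration by (B). Hence $i$ is a retract of $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first two assertions of (i) follow from Propositions \ref{mono} and \ref{horn} by saturation. Part (ii), and the ``if'' part of (iii), follow by adjunction.

Suppose that in (ii) the map $A\to B$ is a boundary inclusion and $K\to L$ is a fibration between fibrant objects. The displayed map is then an inner fibration between inner Kan complexes. It has the right lifting property for $\eta\to J$ by (C), since $\boxtimes$ and $\otimes$ agree when a factor is simplicial. So it is a fibration between fibrant objects. It follows that the pushout-product of a trivial cofibration with a boundary inclusion has the left lifting property for every such $K\to L$, and hence is trivial. This completes (i).

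Now suppose $X$ is not normal. Take a non-trivial automorphism fixing a dendrex, and consider the vertex below a lowest edge that it moves. This gives a corolla $x:C_n\to X$ fixed by some $1\ne\sigma\in\Sigma_n$. The operation of $\Delta^2\otimes C_n$ with inputs at level $2$ and output at level $0$ maps under $x$ to a $\sigma$-fixed corolla $c$ of $\Delta^2\otimes X$.

Choose an inner anodyne map $\Lambda^1[2]\otimes X\to K$ with $K$ inner Kan. It is bijective on colours, and its image contains all $\sigma$-fixed corollas of $K$. If $\Homb(X,K)$ were inner Kan, this map would extend over $\Delta^2\otimes X$. The image of $c$ would then be a corolla of $\Lambda^1[2]\otimes X$ involving both of the levels $0$ and $2$. No such corolla exists, which proves (iii).

By Lemma \ref{triv} and (B), $\tau_d(\pi)$ is invertible for trees, hence for all dendroidal sets. A strict $K$ is the nerve of an operad $\mathcal P$ \cite[Theorem 6.1]{MW}. So both objects in (iv) are the nerve of the operad $\Hom(\tau_dX,\mathcal P)$.
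\end{proof}

\section{The exponential property for the Boardman-Vogt product}

We return to $\otimes$ and its internal Hom. This section is devoted to the following theorem.

\begin{thm}\label{exact}
For a dendroidal set $X$, the following are equivalent.
\begin{itemize}
\item[(a)] $\Hom(X,K)$ is inner Kan for every inner Kan complex $K$.
\item[(b)] The functor $-\otimes X$ is left Quillen.
\item[(c)] $X$ is open, $\bar X$ is normal, and $\pi:C_0\boxtimes X\to\bar X$ is a weak equivalence.
\end{itemize}
When they hold, $\Hom(X,K)\to\Homb(X,K)$ is a weak equivalence for every inner Kan complex $K$.
\end{thm}

Clearly (b) implies (a). For normal $X$, Theorem \ref{main}, Lemma \ref{triv} and (D) identify $\pi:S\boxtimes X\to S\otimes X$ with the canonical map
\begin{equation}\label{hoc}
\hocolim_{T\to X}S\otimes T\longrightarrow S\otimes X .
\end{equation}
So the last condition in (c) can be stated without $\boxtimes$: the colimit $\bar X=\varinjlim\bar T$ is a homotopy colimit.

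\begin{lem}\label{openX}
Let $X$ be open.

(i) For $U\subseteq S$, the map $U\otimes X\to S\otimes X$ is a monomorphism. For each $T\to X$, the preimage of $U\otimes X$ in $S\otimes T$ is $U\otimes T$.

(ii) If $X$ is an open tree, then $-\otimes X$ is left Quillen.

(iii) If $\bar X$ is normal, then $-\otimes X$ preserves normal monomorphisms.
\end{lem}
\begin{proof}
For $T$ open, the argument of Proposition \ref{mono} and Lemma \ref{open}(i) identify $U\otimes T$ with the subobject of those $z$ for which $F_z\subseteq U$. By Lemma \ref{open}(ii), the partition of the dendrices of $S\otimes T$ into $U\otimes T$ and its complement is natural in $T$. So it passes to the colimit over $T\to X$, which proves (i).

If $X$ is an open tree, $S\otimes X$ is normal, so $-\otimes X$ preserves normal monomorphisms by (i). By Lemmas \ref{triv} and \ref{formal}(ii), $Y\boxtimes X\to Y\otimes X$ is a weak equivalence for all normal $Y$. So (ii) follows from Theorem \ref{main} and Lemma \ref{formal}(i).

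In (iii), $S\otimes X$ maps to $\bar S\otimes X\cong S^\circ\otimes\bar X$, which is normal by (ii). Now use (i).
\end{proof}

\begin{lem}\label{cut}
Let $X$ be open with $\bar X$ normal. Suppose $S$ is neither open nor closed, and let $e$ be a minimal edge with no leaf above it. Then $e$ is inner, and
\[ Y=(S_1\otimes X)\amalg_X(S_2\otimes X)\longrightarrow V=S\otimes X \]
is inner anodyne.
\end{lem}
\begin{proof}
The edge $e$ is neither a leaf nor the root. By minimality there is a leaf $\lambda$ as in Lemma \ref{xi}, so we may use the sets $\Xi(Z)$ of case (II).

By Lemma \ref{openX} and \eqref{closure}, we have $Y\subseteq V\subseteq\bar S\otimes X=S^\circ\otimes\bar X$. Build $\bar X$ by attaching non-degenerate dendrices one at a time. This gives a filtration $\{\bar X_i\}$, and we filter $V$ by
\[ V_i=Y\cup\bigl(V\cap(S^\circ\otimes\bar X_i)\bigr). \]
Suppose that $\bar X_{i+1}$ is obtained by attaching $\xi:R\to\bar X$ along $\partial R$. For some $T\to X$, the dendrex $\xi$ factors through $\bar T$. Since $\xi$ is non-degenerate, $R$ is a face of $\bar T$. Inside $S^\circ\otimes\bar T=\bar S\otimes T$, put
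\[ A'=(S^\circ\otimes R)\cap(S\otimes T),\qquad A=A'\cap\bigl(Y(T)\cup(S^\circ\otimes\partial R)\bigr). \]

The dendrices of $S^\circ\otimes R$ outside $S^\circ\otimes\partial R$ map bijectively to those of $S^\circ\otimes\bar X_{i+1}$ outside $S^\circ\otimes\bar X_i$. By Lemma \ref{openX}(i), the preimages of $V$ and $Y$ in $\bar S\otimes T$ are $S\otimes T$ and $Y(T)$. Hence $V_i\to V_{i+1}$ is a pushout of $A\to A'$.

Since $S^\circ$ is open, Lemma \ref{open} with the factors interchanged gives each cell $Z$ of $S^\circ\otimes\bar T$ a least face $G_Z\subseteq\bar T$. The cells of $A'$ outside $A$ are the cells $Z$ of $S\otimes T$ outside $Y(T)$ with $G_Z=R$. In case (II), adding or removing $\Xi(Z)$ changes neither the root, nor the leaves, nor the set of second coordinates. So it does not change $G_Z$. By Lemmas \ref{xi} and \ref{match}, $A\to A'$ is inner anodyne.
\end{proof}

\begin{proof}[Proof that (c) implies (b) and the last assertion]
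Note that $X$ is normal, because it maps to $\bar X$. We claim that $\pi:S\boxtimes X\to S\otimes X$ is a weak equivalence for every tree $S$.

If $S$ is open, $\pi$ is invertible. If $S$ is closed, then by \eqref{closure} the map \eqref{hoc} is
\[ \hocolim_{T\to X}S^\circ\otimes\bar T\to S^\circ\otimes\bar X. \]
This is an equivalence, because $\bar X$ is the homotopy colimit of the $\bar T$ and $S^\circ\otimes-$ is left Quillen.

For the remaining trees we use induction on the number of stumps. Cut $S$ as in Lemma \ref{cut}. Then $S_2$ is closed and $S_1$ has fewer stumps, so the claim holds for both. The inclusion $S_1\cup S_2\to S$ is inner anodyne by Proposition \ref{graft}. It becomes a weak equivalence under $-\boxtimes X$ by Theorem \ref{main}, and under $-\otimes X$ by Lemma \ref{cut}. The claim for $S$ now follows from the gluing lemma.

By Lemmas \ref{openX}(iii) and \ref{formal}(ii), $Y\boxtimes X\to Y\otimes X$ is a weak equivalence for all normal $Y$. So $-\otimes X$ is left Quillen by Lemma \ref{formal}(i). The two left Quillen functors are weakly equivalent on cofibrant objects, so their right adjoints are weakly equivalent on fibrant objects.
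\end{proof}

For the converse we need a functor which erases some of the edges of a dendrex. Let $\mathcal O$ be the operad with colours $0$ and $1$ having one operation for each signature with output $0$, one for each signature consisting of $1$'s only, and no others.

A map $R\to N_d\mathcal O$ assigns a \emph{level} to each edge of $R$, and the edges of level $0$ are closed downwards. They form a tree $R_0$, whose leaves are the leaves of $R$ of level $0$. If there are no such edges, $R_0$ denotes the empty dendroidal set. The assignment $R\mapsto R_0$ is a functor on trees over $N_d\mathcal O$. For a normal dendroidal set $Z$ over $N_d\mathcal O$, put
\[ \Phi(Z)=\hocolim_{R\to Z}R_0\in\mathcal D . \]
We regard $\Delta^1\otimes Z$ as lying over $N_d\mathcal O$ by its first coordinate.

\begin{lem}\label{phi}
The functor $\Phi$ preserves weak equivalences and homotopy colimits. For normal $Z$, there is a natural equivalence $\Phi(\Delta^1\otimes Z)\simeq C_0\boxtimes Z$.
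\end{lem}
\begin{proof}
For $K\in\mathcal D$, define a presheaf of spaces over $N_d\mathcal O$ by
\[ K^+(R)=\coprod_{R\to N_d\mathcal O}\Map(R_0,K). \]
Then $\Map(\Phi Z,K)$ is the space of maps of presheaves $Z\to K^+$ over $N_d\mathcal O$.

The presheaf $K^+$ satisfies the Segal condition. Indeed, cutting $R$ at an inner edge of level $0$ cuts $R_0$ at that edge. Cutting at an edge of level $1$ leaves $R_0$ in the lower part, and nothing of level $0$ in the upper part. Moreover $K^+$ is complete: its level $0$ part is $K$, its level $1$ part is terminal, and it has no arrows from level $0$ to level $1$. The discrete presheaf $N_d\mathcal O$ is also complete Segal. So the first assertion follows from (D).

Each dendrex $R\to\Delta^1\otimes T$ induces a map $R_0\to\bar T$, by taking second coordinates. This gives a natural map $\Phi(\Delta^1\otimes T)\to\bar T$. For $T=\eta$ and $T=C_0$, it is the identity of $C_0$. For $T=C_n$ with $n\ge1$, the product $\Delta^1\otimes C_n$ is the union of two shuffles along a corolla. Their level $0$ parts are $\bar C_n$ and $C_0$, and that of the corolla is $C_0$. So the map is again an equivalence.

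Both $\Phi(\Delta^1\otimes T)$ and $\bar T\simeq C_0\boxtimes T$ turn grafting into homotopy pushout, by (C) and Theorem \ref{main}. Hence the map is an equivalence for all $T$. The second assertion follows by taking the homotopy colimit over $T\to Z$.
\end{proof}

\begin{proof}[Proof that (a) implies (c)]
For any inner horn, let $j:\Lambda^e[S]\otimes X\to S\otimes X$ be the induced map. Choose an inner anodyne map $i:\Lambda^e[S]\otimes X\to K$ with $K$ inner Kan. By (a), there is a map $g:S\otimes X\to K$ with $gj=i$. In particular, $j$ is a monomorphism.

\emph{$X$ is open.} Let $S$ have root $r$, a binary root vertex with inputs $a$ and $b$, and unary vertices above these, with leaves $a'$ and $b'$. Exactly two proper faces contain $r$, $a$ and $a'$: the face $F_1$ which omits $b'$, and the face $F_2$ which omits $b$. They are incomparable, and both lie in $\Lambda^a[S]$.

Suppose there is a dendrex $C_0\to X$. The chain $r<a<a'$ is a $2$-simplex of $F_k\otimes C_0=\bar F_k$, and so gives a $2$-simplex $w_k$ of $F_k\otimes X$, for $k=1,2$. These have the same image in $S\otimes X$.

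However, $\Lambda^a[S]\otimes X$ is the colimit of the $F\otimes X$ over the faces $F$ of the horn, and the maps in this diagram preserve the first coordinates of colours. Dendrices with first coordinates $r,a,a'$ occur only for $F=F_1$ and $F=F_2$. So $w_1\ne w_2$ in the colimit, contradicting the injectivity of $j$.

\emph{$\bar X$ is normal.} First, $X$ is normal, since the proof of Theorem \ref{main}(iii) only used products with simplicial sets. From now on, let $S$ be the closure of $\Delta^1$, and let $e$ be its inner edge $1$. By \eqref{closure}, $j$ is the map
\[ j:\ Y=(\Delta^1\otimes X)\amalg_X\bar X\longrightarrow\Delta^1\otimes\bar X, \]
where the copy of $\bar X$ in $Y$ lies at level $1$.

If $\bar X$ were not normal, it would have a corolla with non-trivial stabilizer. Place this corolla at level $0$ and apply $g$. Since $i$ is a normal monomorphism, the result lies in $Y$. Its output has level $0$, so it lies in $\Delta^1\otimes X$. But that object is normal by (C), a contradiction.

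\emph{$j$ is a weak equivalence.} Let $K'$ be inner Kan. We claim that two maps $S\otimes X\to K'$ which agree on $Y$ are homotopic. Their transposes $S\to\Hom(X,K')$ agree on an inner horn, and have fibrant target by (a). So the transposes are homotopic with respect to the cylinder $(J\times\Delta^1)\otimes C_0$ of $S$. By \eqref{closure}, the homotopy transposes to a map $(J\times\Delta^1)\otimes\bar X\to K'$. By (C), its source is a cylinder for $\Delta^1\otimes\bar X$. This proves the claim.

Now take an inner anodyne map $i':S\otimes X\to K'$ with $K'$ inner Kan, and a map $h:K\to K'$ with $hi=i'j$. Then $hg$ and $i'$ agree on $Y$, so they are homotopic. Thus both $gj$ and $hg$ are weak equivalences. So is $j$, by the two-out-of-six property.

\emph{$\pi$ is a weak equivalence.} The functor $\Phi$ vanishes on objects of level $1$, so $\Phi(\Delta^1\otimes X)\simeq\Phi(Y)$. Applying Lemma \ref{phi} to $j$, we find that $C_0\boxtimes X\to C_0\boxtimes\bar X$ is a weak equivalence. The map $C_0\otimes X\to C_0\otimes\bar X$ is invertible. So it remains to show that $\pi:C_0\boxtimes\bar X\to C_0\otimes\bar X$ is a weak equivalence.

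Every dendrex $R\to\bar X$ extends uniquely over $\bar R$. Indeed, this holds for closed trees in place of $\bar X$, and therefore for their colimits. Thus the inclusion of the closed dendrices of $\bar X$ into all its dendrices has a left adjoint, and is homotopy cofinal. So $\bar X$ is a homotopy colimit of closed trees.

For a closed tree $Z$, the composite $Z=\eta\boxtimes Z\to C_0\boxtimes Z\to C_0\otimes Z$ is invertible, so its first map is a weak equivalence by Lemma \ref{triv}. Passing to colimits and homotopy colimits, both statements hold for $Z=\bar X$. Hence the second map is a weak equivalence for $Z=\bar X$, as required.
\end{proof}

\section{Examples and models}

By Lemma \ref{openX}(ii), every open tree satisfies the conditions of Theorem \ref{exact}. The tree $C_0$ and the nerve of the unital associative operad do not, although they are normal. The next two examples show that neither of the last two conditions in (c) can be omitted, even for finite open normal dendroidal sets.

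\begin{example}
Let $T$ consist of a ternary vertex with output $r$ and inputs $a_1,a_2,b$, and a unary vertex above $b$ with leaf $b'$. Form $X$ by identifying the two ternary faces of $T$, along the isomorphism which exchanges $a_1$ and $a_2$ and sends $b$ to $b'$. Then $X$ is open. It is normal, being built from three colours by attaching two corollas and $T$ along their boundaries.

The binary corolla of $\bar T$ with edges $r,a_1,a_2$ lies in the closures of both ternary faces. So its image in $\bar X$ is fixed by the transposition, and $\bar X$ is not normal.

Let $X'$ be a normal object with a trivial fibration to the nerve of the non-unital commutative operad. Then $X$ maps to $X'$, so $\bar X'$ is not normal either. Thus the exponential property fails for these models of the non-unital $E_\infty$-operad.
\end{example}

\begin{example}
Let $T$ have a binary root vertex with output $r$ and inputs $a,b_0$, where $a$ is a leaf and $b_0<b_1<b_2$ is a linear branch ending in a leaf. For $\emptyset\ne I\subsetneq\{0,1,2\}$, let $T_I$ be the face with edges $r$, $a$ and $b_i$ $(i\in I)$. Put $X=\bigcup T_I$. Then $X$ is open, and $\bar X$ is normal because it maps to $\bar T$.

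With $T_\emptyset=\eta_r\amalg\eta_a$ we have $T_I\cap T_{I'}=T_{I\cap I'}$. So $X$ is both the colimit and the homotopy colimit of the $T_I$, and $C_0\boxtimes X$ is the homotopy colimit of the $\bar T_I$. The poset of non-empty proper subsets $I$ is a circle. Since it is connected, $\bar X$ is the union of the $\bar T_I$ in $\bar T$. This union is the homotopy colimit of the same diagram, with $\bar T_\emptyset=C_0\amalg C_0$ replaced by the closed tree $\bar C_1$ on $r$ and $a$.

Give the $b_i$ level $1$, and give $r$ and $a$ level $0$. Then $\Phi(\bar T_I)=\bar C_1$ for $I\ne\emptyset$. So $\Map(\Phi(\pi),K)$ is the inclusion of the constant loops into the fibrewise free loop space of
\[ \Map(\bar C_1,K)\to\Map(C_0,K)^2. \]
Take for $K$ an $\infty$-operad with two colours, contractible spaces of nullary operations, and a circle of unary operations from one colour to the other. The inclusion is then not an equivalence. By Lemma \ref{phi}, $\pi$ is not a weak equivalence.
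\end{example}

We end by showing that these two obstructions disappear after a change of model, so that only the nullary operations remain.

\begin{thm}
A dendroidal set is weakly equivalent to one satisfying the conditions of Theorem \ref{exact} if and only if it is open.
\end{thm}
\begin{proof}
A dendroidal set $X$ is open if and only if $\tau_d(X)$ has no nullary operations. By (B), this is invariant under weak equivalence, so the condition is necessary.

For the converse, let $T$ be an open tree and $M$ a simplicial set. We claim that $C_0\otimes(M\otimes T)\cong M\otimes\bar T$ naturally, and that $\pi:C_0\boxtimes(M\otimes T)\to M\otimes\bar T$ is a weak equivalence. By taking colimits and using Lemma \ref{formal}(ii), we may assume $M=\Delta^n$. It then suffices to show that
\[ \hocolim_{W\to\Delta^n\otimes T}\bar W\longrightarrow\Delta^n\otimes\bar T \]
is an equivalence of presheaves of spaces. Taking components gives the first assertion, and \eqref{hoc} gives the second.

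The fibre over a dendrex $z:R\to\Delta^n\otimes\bar T$ is the nerve of the category of dendrices $W\to\Delta^n\otimes T$ equipped with a lift $R\to\bar W$ of $z$. The non-degenerate $W$ form a reflective subcategory. It is equivalent to the poset of cells of $\Delta^n\otimes T$ containing the set $Z$ of colours of $z$. As these cells are open, they are determined by their sets of edges and ordered by inclusion. Let $\rho$ be the root colour of $z$, and let $L$ be the set of leaf pairs of $\Delta^n\otimes T$ above $\rho$. The natural inclusions of cells
\[ W\ \supseteq\ W_{\ge\rho}\ \subseteq\ W_{\ge\rho}\cup L\ \supseteq\ Z\cup L \]
contract this poset. This proves the claim.

Now let $X$ be open. After a cofibrant replacement, we may assume that it is normal. Let $J^n$ be the nerve of the contractible groupoid on $\{0,\dots,n\}$, and let $\partial J^n$ be the union of its faces $J^{n-1}$. By (C), $J^\bullet\otimes T$ is a cosimplicial resolution of $T$. By (D), $X$ is therefore weakly equivalent to the Bousfield--Kan construction
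\[ X'=\int^{[n]\in\Delta}\ \coprod_{T_0\to\dots\to T_n\to X}J^n\otimes T_0 . \]
This is an open dendroidal set, built by attaching maps $\partial J^n\otimes T\to J^n\otimes T$ with $T$ open. By the claim, $C_0\otimes-$ sends these maps to the normal monomorphisms $\partial J^n\otimes\bar T\to J^n\otimes\bar T$. So $\bar X'$ is normal. By the claim and the gluing lemma, $C_0\boxtimes X'\to\bar X'$ is a weak equivalence. Thus $X'$ satisfies condition (c).
\end{proof}

\end{document}
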